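\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\title{The optimal rate of decay of null-critical heat kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a second order elliptic operator, not necessarily symmetric, on a noncompact manifold $M$, with generalized principal eigenvalue $\lambda_0$. Pinchover proved that $e^{\lambda_0t}k_P^M(x,y,t)\to0$ when $P-\lambda_0$ is null-critical. We determine the rate. With no further hypothesis, we bound $e^{\lambda_0t}k_P^M$ by an explicit functional of the growth of the Green function $G^M_{P-\lambda}$ as $\lambda\nearrow\lambda_0$. For every possible growth, smooth operators on $\R^2$ show that the bound cannot be improved.
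\end{abstract}

\section{Introduction}

Let $P$ be a second order elliptic operator on a noncompact Riemannian manifold $M$. We write $k_P^M(x,y,t)$ for the minimal heat kernel of $\partial_t+P$, $\lambda_0$ for the generalized principal eigenvalue, and $G^M_{P-\lambda}$ for the minimal Green function of $P-\lambda$.

Precise large time estimates are available for many special classes of operators (see the survey \cite{P13}), but little of this survives for arbitrary $P$ and $M$. For instance, the strong ratio limit conjecture of Davies \cite{D} fails on graphs \cite{K} and on manifolds \cite{Li}. We consider the following problem in full generality.

\begin{question}\label{qu}
If $P-\lambda_0$ is null-critical, how fast does $e^{\lambda_0t}k_P^M(x,y,t)$ decay?
\end{question}

That it decays at all is the main theorem of \cite{P04}, which completed the proof of the following result.

\begin{theorem}[Pinchover \cite{P92,P04}]\label{thmP}
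For every $P$ and all $x\ne y$,
\[
\lim_{t\to\infty}e^{\lambda_0t}k_P^M(x,y,t)=\lim_{\lambda\nearrow\lambda_0}(\lambda_0-\lambda)G^M_{P-\lambda}(x,y).
\]
The limit is zero unless $P-\lambda_0$ is positive-critical.
\end{theorem}

The proof in \cite{P04} uses compactness and gives no rate. As remarked there, the decay can be very slow, so an answer to Question \ref{qu} has to involve some information about $P$. Theorem \ref{thmP} suggests using the Green function.

\begin{definition}
A \emph{profile} is a function $g:[1,\infty)\to(0,\infty)$ such that $g(s)$ is nondecreasing and unbounded, and $g(s)/s$ is nonincreasing and tends to $0$. We say that $P$ \emph{has profile} $g$ if, for some $x\neq y$,
\[
G^M_{P-\lambda_0+1/s}(x,y)\asymp g(s),\qquad s\ge1.
\]
For $K\ge1$ and $t\ge1$ we put
\begin{gather*}
\Psi_{g,K}(t)=\sup\Big\{\frac{\ell}{s\,r}\,g(s)^{1/2}g(r)^{3/2}\;:\;1\le s\le\ell\le r\le t,\ \ g(\ell)\le Kg(s)\Big\},\\
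\Phi_{g,K}(t)=\Psi_{g,K}(t)/g(t).
\end{gather*}
\end{definition}

The operator $P$ has a profile if and only if $P-\lambda_0$ is null-critical (Section \ref{secpre}), so having a profile is not an extra assumption. The condition $g(\ell)\le Kg(s)$ says that $[s,\ell]$ is a plateau of $g$. The parameter $K$ appears because a profile is determined only up to constant factors. Our main result is the following.

\begin{theorem}\label{main}
Let $g$ be a profile.
\begin{itemize}
\item[(i)] If $P$ has profile $g$, then there is $K\ge1$ such that for every compact $D\subset M$,
\[
e^{\lambda_0t}k_P^M(x,y,t)\le C_D\,\Phi_{g,K}(t),\qquad x,y\in D,\ t\ge1.
\]
\item[(ii)] For every $K\ge1$ and every sequence $t_n\to\infty$ there is an elliptic operator $P$ on $M=\R^2$, with smooth coefficients, $\lambda_0=0$ and profile $g$, such that for all $x,y$,
\[
\limsup_{n\to\infty}\ \frac{1}{\Phi_{g,K}(t_n)}\max_{t_n\le t\le3t_n}k_P^M(x,y,t)>0.
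\]
\end{itemize}
\end{theorem}

There is a companion lower bound. Say that $g$ is \emph{reverse doubling} if $g(r)/g(s)\ge c(r/s)^\gamma$ for some $c,\gamma>0$ and all $r\ge s\ge1$.

\begin{theorem}\label{lower}
Let $P$ have profile $g$ and let $x,y\in M$. Then $e^{\lambda_0t}k_P^M(x,y,t)\ge c\,g(t)/t$ for some $c>0$ and all $t\geq1$ if and only if $g$ is reverse doubling.
\end{theorem}

A function is \emph{almost increasing} (\emph{almost decreasing}) if it is comparable to a nondecreasing (nonincreasing) one. Part (i) of the next corollary is the complete answer to Question \ref{qu} in terms of the profile. Part (ii) recovers the main theorem of \cite{P04}, which our proofs do not use.

\begin{corollary}\label{cor}
Let $g$ be a profile.
\begin{itemize}
\item[(i)] Let $\phi>0$ be nonincreasing. Then $e^{\lambda_0t}k_P^M(x,y,t)=O(\phi(t))$ for all $P$, $M$ with profile $g$ and all $x,y$ if and only if $\Phi_{g,K}=O(\phi)$ for every $K$.
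\item[(ii)] $\displaystyle\Phi_{g,K}(t)\le K\sup_{1\le s\le t}\frac{g(s)}{s}\Big(\frac{g(s)}{g(t)}\Big)^{1/2}$, and the right side tends to $0$.
\item[(iii)] If $g$ is reverse doubling, or $g(s)^{3/2}/s$ is almost decreasing, then
\begin{equation}\label{simple}
\Phi_{g,K}(t)\asymp\frac1{g(t)}\sup_{1\le s\le t}\frac{g(s)^2}{s}.
\end{equation}
This covers every regularly varying $g$. For $g(s)=s^\alpha$, $0<\alpha<1$, the optimal rate is $t^{-\min(\alpha,1-\alpha)}$.
\item[(iv)] If $g(t)/\sqrt t$ is almost increasing, then $e^{\lambda_0t}k_P^M(x,y,t)\asymp g(t)/t$ for $t\ge1$, for every $P$ with profile $g$. Otherwise the upper bound in this estimate fails for some $P$ with profile $g$.
\end{itemize}
\end{corollary}

For symmetric $P$ the upper bound $Cg(t)/t$ is elementary, because $e^{\lambda_0t}k_P^M(x,x,t)$ decreases in $t$. Part (iv) says exactly when it persists without symmetry.

The closest earlier results concern renewal sequences. There the analogue of Theorem \ref{thmP} is due to Erd\H os, Feller and Pollard \cite{EFP}, and rates are known under regular variation of the waiting time distribution \cite{GL,E,AB,CD}. The threshold exponent $1/2$ goes back to Garsia and Lamperti \cite{GL}. For regularly varying tails of index in $(0,1)$, the work of Caravenna and Doney \cite{CD} contains the quantity $g(s)^2/s$, the condition in Corollary \ref{cor}(iv), and local large deviation bounds that yield the power rates in (iii). Two-sided bounds of the form $g(t)/t$ for subordinators under scaling conditions are given in \cite{GLT}. What we add is a bound free of any regularity assumption, the plateau term that this requires, its optimality for every profile, and the passage to elliptic operators. To our knowledge the general bound is new even for renewal sequences (Theorem \ref{renewal}).

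The proof rests on Lemma \ref{key}, which bounds the measure of the set where the characteristic function of a return time is close to $1$. In Section \ref{secpre} we pass to a renewal sequence by the splitting method of Athreya--Ney and Nummelin \cite{AN,N}. Sections \ref{secaux} and \ref{seckey} prove the lemma; the use of level sets and of Jensen's inequality there follows Esseen and Hal\'asz \cite{Es,H}. The upper and lower bounds are proved in Section \ref{secbounds}, and optimality in Section \ref{secopt}. Section \ref{secopen} contains remarks and an open problem.

\section{Preliminaries}\label{secpre}

Our setting is that of \cite{P04}. The manifold $M$ is connected, noncompact and $C^3$, and in local coordinates
\[
P=-\sum a_{ij}(x)\partial_i\partial_j+\sum b_i(x)\partial_i+b_0(x),
\]
with real, locally H\"older continuous coefficients and $(a_{ij})$ positive definite. We assume $\lambda_0>-\infty$ and write $k=k_P^M$. The letters $c,C$ denote positive constants.

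We use the following standard facts \cite{P92,P13,Pi}. The kernel $k$ is positive and continuous for $t>0$, and $G^M_{P-\lambda}=\int_0^\infty e^{\lambda t}k\,dt$ for $\lambda<\lambda_0$. The operator $P$ is \emph{critical} if $\int_0^\infty k(x,y,t)\,dt=\infty$ for $x\ne y$. In that case $\lambda_0=0$, and $P$, $P^*$ have ground states $\varphi,\varphi^*>0$. A critical operator is \emph{positive-critical} if $\varphi\varphi^*\in L^1(M)$, and \emph{null-critical} otherwise. By \cite{P92}, $T^{-1}\int_0^Tk\,dt$ has a positive limit in the first case and tends to $0$ in the second. Hence
\begin{equation}\label{null}
\text{a critical $P$ is null-critical}\iff G^M_{P+1/s}(x,y)=o(s)\ \text{ as }s\to\infty.
\end{equation}
The parabolic Harnack inequality, applied in each space variable, gives for every compact $D$
\begin{equation}\label{harnack}
k(x,y,t)\le C_D\,k(x',y',t+h),\qquad x,y,x',y'\in D,\ t\ge1,\ 1\le h\le2.
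\end{equation}

If $P-\lambda_0$ is critical with ground state $\varphi$, then passing to $\varphi^{-1}(P-\lambda_0)\varphi$ multiplies $e^{\lambda_0t}k$ and the Green functions by $\varphi(y)/\varphi(x)$. So from now on we assume $P\one=0$. Then $\int_Mk(x,y,t)\,dy\le1$.

Fix a relatively compact open ball $B\subset M$, and put $\eta=\frac12\min_{\bar B\times\bar B}k(\cdot,\cdot,1)$. Let $\mathcal K$ and $Q$ be the integral operators with kernels $k(x,y,1)$ and
\begin{equation}\label{Q}
Q(x,y)=k(x,y,1)-\eta\one_B(x)\one_B(y)\ \ge\ 2^{-\one_B(x)}k(x,y,1).
\end{equation}
Put $u_0=1$ and, for $n\ge1$,
\[
u_n=\eta\langle\one_B,\mathcal K^{n-1}\one_B\rangle,\qquad f_n=\eta\langle\one_B,Q^{n-1}\one_B\rangle.
\]
Finally let
\begin{equation}\label{U}
F(z)=\sum_{n\ge1}f_nz^n,\qquad U(s)=\Big(\sum_{n\ge1}f_n\min(1,n/s)\Big)^{-1}.
\end{equation}

\begin{lemma}\label{red}
We have $f_1>0$, $\sum f_n\le1$ and $\sum u_nz^n=1/(1-F(z))$ for $|z|<1$. For every compact $D$,
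\begin{equation}\label{comp}
c_D\,u_{\lfloor t\rfloor}\le k(x,y,t)\le C_D\,u_{\lfloor t\rfloor+3},\qquad x,y\in D,\ t\ge1.
\end{equation}
The operator $P$ is critical if and only if $\sum f_n=1$. In that case $G^M_{P+1/s}(x,y)\asymp U(s)$ for $s\ge1$, for each $x\ne y$.
\end{lemma}

\begin{proof}
Clearly $f_1=\eta|B|$. Since $\eta|B|\one_B\le\one-Q\one$, telescoping gives
\[
\sum_{n\le n_0}f_n\le|B|^{-1}\langle\one_B,\one-Q^{n_0}\one\rangle\le1.
\]
The identity $\mathcal K^{n-1}=Q^{n-1}+\sum_{j=1}^{n-1}Q^{j-1}(\mathcal K-Q)\mathcal K^{n-1-j}$ gives $u_n=\sum_{j=1}^nf_ju_{n-j}$, which is the asserted relation between the generating functions.

For $n\geq2$ we have $u_n=\eta\int_B\int_Bk(x,y,n-1)\,dx\,dy$. Thus \eqref{comp} follows from \eqref{harnack} on $D\cup\bar B$, and from the positivity of $k$ when $t<2$. In particular $P$ is critical exactly when $\sum u_n=\infty$, that is, when $\sum f_n=1$. In that case the inequalities $\frac12\min(1,a)\le1-e^{-a}\le\min(1,a)$ give
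\begin{equation}\label{laplace}
U(s)\le\frac1{1-F(e^{-1/s})}=\sum_{n\geq0}u_ne^{-n/s}\le2U(s).
\end{equation}
Integrate \eqref{comp} against $e^{-t/s}$, and use $\int_0^1k(x,y,t)\,dt<\infty$ for $x\ne y$, to get the last assertion.
\end{proof}

If $\sum f_n=1$, then $U$ is continuous, nondecreasing and unbounded, $U(1)=1$, and $U(s)/s$ is nonincreasing. By \eqref{null}, $U$ is therefore a profile of $P$ when $P$ is null-critical. Conversely, an operator with a profile is null-critical, again by \eqref{null}.

\section{Auxiliary results}\label{secaux}

In this section and the next, $(f_n)$ is any probability distribution on the positive integers with $f_1>0$, and constants depend only on $f_1$. Let $\xi$ be a random variable with this law, and define $F$, $U$ by \eqref{U}. Thus
\begin{equation}\label{split}
\frac1{U(p)}=\frac{\EE[\xi;\xi\le p]}{p}+\PP(\xi>p).
\end{equation}
For $N>0$ put
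\[
\psi(\theta)=\EE(1-e^{i\theta\xi}),\qquad\Lambda_N=\{\theta\in[-\pi,\pi]:|\psi(\theta)|\le1/N\}.
\]
The set $\Lambda_N$ is compact and symmetric, and it contains a neighborhood of $0$.

\begin{lemma}\label{poisson}
{\rm(i)} If $\theta,\theta'\in\Lambda_N$, then $|\psi(\theta-\theta')|\le4/N$.

{\rm(ii)} If $p\ge1$, then $|\Lambda_N\cap[-1/p,1/p]|\le CU(p)/(Np)$.
\end{lemma}

\begin{proof}
(i) We have
\[
\psi(\theta-\theta')=\psi(\theta)+\overline{\psi(\theta')}-\EE\big[(1-e^{i\theta\xi})(1-e^{-i\theta'\xi})\big]
\]
and $\EE|1-e^{i\theta\xi}|^2=2\re\psi(\theta)$. Apply the Cauchy--Schwarz inequality.

(ii) The function $\re\,(N^{-1}+1-F(z))^{-1}$ is positive and harmonic in the unit disc, and continuous on its closure. It is at least $N/4$ at $z=e^{i\theta}$ for $\theta\in\Lambda_N$. By \eqref{laplace} it is at most $2U(p)$ at $z=e^{-1/p}$. The Poisson kernel for the latter point is at least $cp$ on $[-1/p,1/p]$, and (ii) follows.
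\end{proof}

The next lemma shows that a distant point of $\Lambda_N$ forces a plateau of $U$.

\begin{lemma}\label{plateau}
Suppose that $p\ge1$, $1/p\in\Lambda_N$ and $U(p)\le N$. Put $q=p\sqrt{U(p)/N}$ and $s=\max(q,1)$. Then
\[
\EE[\xi;\xi\le p]\le\frac{3q}{U(p)},\qquad s\le p,\qquad s\le Cq,\qquad U(s)\ge\frac{U(p)}4.
\]
\end{lemma}

\begin{proof}
We have $|\EE\sin(\xi/p)|\le1/N$ and $\EE\sin^2(\xi/p)\le2\re\psi(1/p)\le2/N$. By \eqref{split}, $\PP(\xi>p)\le1/U(p)$. Since $\sin a\ge a\sin1$ on $[0,1]$,
\[
\frac{\sin1}{p}\,\EE[\xi;\xi\le p]\le\frac1N+\EE\big[|\sin(\xi/p)|;\xi>p\big]\le\frac{1+\sqrt2}{\sqrt{NU(p)}}.
\]
As $(1+\sqrt2)/\sin1<3$, the first assertion follows. It implies $q\ge f_1/3$, so $s\le Cq$. Clearly $s\le p$. Finally,
\[
\frac1{U(s)}\le\EE\min(1,\xi/q)\le\frac{\EE[\xi;\xi\le p]}q+\PP(\xi>p)\le\frac4{U(p)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{cover}
Suppose that $1\le p<\ell$, $H:=N/U(p)\ge1$, $\Lambda_N\subset[-1/p,1/p]$ and $\PP(p<\xi\le\ell)\ge1/(4U(p))$. Then, with $\delta=1/(\ell\sqrt H)$,
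\[
|\Lambda_N|\le C\,\frac\ell p\,\big|\Lambda_{N/4}\cap[-\delta,\delta]\big|.
\]
\end{lemma}

\begin{proof}
Let $\nu$ be the law of $\xi$ conditioned on $p<\xi\le\ell$, and put $\vartheta(\theta)=\int(1-\cos\theta x)\,d\nu(x)$. Then $\vartheta\le4/H$ on $\Lambda_N$. Since $1-\cos(a+b)\le2(1-\cos a)+b^2$, we get $\vartheta\le9/H$ on the $\delta$-neighborhood $\Lambda'$ of $\Lambda_N$. Also $\Lambda'\subset[-2/p,2/p]$. By Jensen's inequality,
\[
e^{-9}|\Lambda'|\le\int_{-2/p}^{2/p}e^{-H\vartheta(\theta)}\,d\theta\le\int d\nu(x)\int_{-2/p}^{2/p}e^{-H(1-\cos\theta x)}\,d\theta\le\frac C{p\sqrt H}.
\]
In the last step we used $x>p$: the inner integral extends over at most $Cx/p$ periods, and each contributes at most $C/(x\sqrt H)$.

A maximal $\delta$-separated subset of $\Lambda_N$ therefore has at most $|\Lambda'|/\delta\le C\ell/p$ points. If $\theta'$ is one of them, Lemma \ref{poisson}(i) gives $(\Lambda_N-\theta')\cap[-\delta,\delta]\subset\Lambda_{N/4}$. Sum over $\theta'$.
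\end{proof}

\section{The level set lemma}\label{seckey}

Write $\Psi=\Psi_{U,16}$. The defining formula makes sense whether or not $U(s)/s\to0$. The function $\Psi$ is nondecreasing, and $\Psi(t)\ge U(r)^2/r$ for $1\le r\le t$. In particular $\Psi\ge1$.

\begin{lemma}\label{key}
If $t\ge1$ and $0<N\le U(t)$, then $N^2|\Lambda_N|\le C\Psi(t)$.
\end{lemma}

\begin{proof}
The assertion is trivial for bounded $N$. Since $\re\psi(\theta)\ge f_1(1-\cos\theta)$, we may therefore assume that $\max\Lambda_N=1/p$ with $p\ge1$.

If $U(p)>N/36$, put $r=\min(p,t)$. Then $U(r)\ge N/36$ and $|\Lambda_N|\le2/r$, so $N^2|\Lambda_N|\le CU(r)^2/r\le C\Psi(t)$.

Now let $U(p)\le N/36$. Take $q$ and $s$ from Lemma \ref{plateau}, and choose $\ell$ with $U(\ell)=4U(p)$. Then
\begin{equation}\label{sl}
1\le s\le p<\ell<t,\qquad U(\ell)\le16U(s),\qquad\frac1p=\frac1q\sqrt{\frac{U(p)}N}\le\frac Cs\sqrt{\frac{U(s)}N}.
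\end{equation}
We have $q\le p/6$, so Lemma \ref{plateau} and \eqref{split} give $\PP(\xi>p)\ge1/(2U(p))$. On the other hand, $\PP(\xi>\ell)\le1/U(\ell)=1/(4U(p))$. Thus Lemma \ref{cover} applies. With $\delta$ as in that lemma, put $1/p'=\max(\Lambda_{N/4}\cap[0,\delta])$. Then $p'\ge\ell\sqrt{N/U(p)}$, and
\begin{equation}\label{cov}
|\Lambda_N|\le C\,\frac\ell p\,|\Lambda^*|,\qquad\text{where }\Lambda^*=\Lambda_{N/4}\cap[-1/p',1/p'].
\end{equation}

We claim that for some $r\in[\ell,t]$,
\begin{equation}\label{claim}
|\Lambda^*|\le\frac Cr\Big(\frac{U(r)}N\Big)^{3/2}.
\end{equation}
If $U(p')>N/4$, take $r=\min(p',t)$. Then $U(r)\ge N/4$ and $|\Lambda^*|\le2/r$, which gives \eqref{claim}. If $U(p')\le N/4$, take $r=p'\sqrt{4U(p')/N}$. Then $r\ge2\ell$ because $U(p')\ge U(p)$, and $r\le p'<t$ because $U(p')<U(t)$. Lemma \ref{plateau}, with $N/4$ in place of $N$, gives $U(r)\ge U(p')/4$. Hence, by Lemma \ref{poisson}(ii),
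\[
|\Lambda^*|\le\frac{CU(p')}{Np'}=\frac{2C}r\Big(\frac{U(p')}N\Big)^{3/2}\le\frac{16C}r\Big(\frac{U(r)}N\Big)^{3/2}.
\]
This proves the claim. Now \eqref{sl}, \eqref{cov} and \eqref{claim} yield
\[
N^2|\Lambda_N|\le C\,\frac\ell{s\,r}\,U(s)^{1/2}U(r)^{3/2}\le C\Psi(t).\qedhere
\]
\end{proof}

\begin{theorem}\label{renewal}
Let $\sum u_nz^n=1/(1-F(z))$. Then $u_n\le C\,\Psi_{U,16}(n)/U(n)$ for all $n\ge1$, where $C$ depends only on $f_1$.
\end{theorem}

\begin{proof}
Let $v=u*u$ and $w=u*u*u$. Differentiating $(1-F)^{-1}$ and $(1-F)^{-2}$ gives the classical identities
\[
nu_n=\sum_{j=1}^njf_jv_{n-j},\qquad nv_n=2\sum_{j=1}^njf_jw_{n-j}.
\]
Since $\sum_{j\le n}jf_j\le n/U(n)$, it follows that
\begin{equation}\label{diff}
u_n\le\frac1{U(n)}\max_{j<n}v_j,\qquad v_n\le\frac2{U(n)}\max_{j<n}w_j.
\end{equation}
For $z=e^{-1/n+i\theta}$ we have
\[
|F(z)-F(e^{i\theta})|\le1-F(e^{-1/n})\le|1-F(z)|.
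\]
Hence $|\psi(\theta)|\le2|1-F(z)|$, and with \eqref{laplace} we get $|1-F(z)|^{-1}\le2\min(|\psi(\theta)|^{-1},U(n))$. Cauchy's formula and Lemma \ref{key} now give, for $j<n$,
\[
w_j\le C\int_{-\pi}^\pi\min\big(|\psi|^{-1},U(n)\big)^3d\theta\le C\int_0^{U(n)}N^2|\Lambda_N|\,dN\le CU(n)\Psi(n).
\]
By \eqref{diff}, $v_n\le C\Psi(n)$ for all $n\ge1$. Since $v_0=1$ and $\Psi$ is nondecreasing, the first inequality in \eqref{diff} finishes the proof.
\end{proof}

\section{Proof of the upper and lower bounds}\label{secbounds}

\begin{proof}[Proof of Theorem \ref{main}(i)]
By Lemma \ref{red} there is $A\ge1$ with $A^{-1}g\le U\le Ag$. Hence $\Psi_{U,16}\le A^2\Psi_{g,K}$ for $K=16A^2$. Replacing each of $s,\ell,r$ by its minimum with $t$ shows that $\Psi_{g,K}(4t)\le C\Psi_{g,K}(t)$. The assertion now follows from \eqref{comp} and Theorem \ref{renewal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
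By Lemma \ref{red} we have to show that $u_n\ge cU(n)/n$ for all $n\geq1$ if and only if $U$ is reverse doubling. If the lower bound holds, then \eqref{laplace} gives, for $A>2$,
\[
CU(As)\ge\sum_{s<n\le As}u_n\ge cU(s)\log(A/2).
\]
So $U(As)\ge2U(s)$ for a fixed large $A$, and $U$ is reverse doubling.

Conversely, let $U$ be reverse doubling with exponent $\gamma$. We first show that
\begin{equation}\label{psilow}
|\psi(1/p)|\ge c/U(p),\qquad p\ge1.
\end{equation}
Put $N=1/|\psi(1/p)|$. We may assume $U(p)\le N$. In Lemma \ref{plateau}, the inequality $U(s)\ge U(p)/4$ forces $p\le Cs\le Cq$. This means $N\le CU(p)$, which is \eqref{psilow}.

Let $t$ be large, put $N=U(t)$, and consider
\[
\Omega=\frac1{1+N(1-F)}=\sum_{i\ge0}\frac{N^i}{(N+1)^{i+1}}F^i.
\]
We have $|\Omega(e^{i\theta})|\le\min(1,1/(N|\psi(\theta)|))$. By \eqref{psilow}, reverse doubling, and the bound $|\psi(\theta)|\ge c$ for $1\le|\theta|\le\pi$, this is at most $C(1+t|\theta|)^{-\gamma}$ on $[-\pi,\pi]$. Fix an integer $\nu>2/\gamma$, and let $(\omega_n)$ be the probability distribution with generating function $\Omega^\nu$. Fourier inversion gives $|\omega_{n+1}-\omega_n|\le C/t^2$. By \eqref{laplace}, $\sum\omega_ne^{-n/t}\ge2^{-\nu}$, so $\omega_n\ge c/t$ for some $n\le Ct$. Hence there are integers $ct\le b\le n_0\le Ct$ such that $\omega_n\ge c/t$ whenever $|n-n_0|\le b$. Counting representations of $n$ as a sum of $j$ such integers, we find that for each fixed $j$ and all large $t$,
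\[
\omega^{*j}_n\ge c_j/t\qquad\text{whenever }|n-jn_0|\le jb/2.
\]
Given a large $n$, take $t=n/A$ with $A$ a large constant, and $j=\lfloor n/n_0\rfloor$. Then $j$ is bounded and $|n-jn_0|\le n_0\le jb/2$. Finally, $\Omega^{\nu j}=\sum_i\pi_iF^i$, where $(\pi_i)$ is a convolution power of a geometric distribution, so that $\pi_i\le1/(N+1)$. Since $\sum u_nz^n=\sum_iF(z)^i$, we conclude that
\[
u_n\ge(N+1)\,\omega_n^{*j}\ge cU(t)/t\ge cU(n)/n.
\]
The finitely many remaining $n$ are covered by $u_n\ge f_1^n$.
\end{proof}

\section{Proof of optimality}\label{secopt}

We prove Theorem \ref{main}(ii) by building a diffusion that occasionally enters a thin channel and is delayed there for an almost deterministic time. Deterministic delays occur in Dyson's example for Markov chains \cite[Part I, \S10]{Ch}, and the effect of a single long delay is familiar from \cite{GL,CD}. The plateau term needs a further mechanism: we tune the delays so that the returns cluster near the multiples of $\ell$. Constants in this section may depend on $g$, $K$ and the operator, but not on $j$, $n$, $r$ or $\tau$.

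Let $S$ be a $2$-sphere with a smooth metric that contains a flat square $(-7,7)^2$, and let $|S|$ be its area. Let $V$ be a smooth divergence free vector field on $S$ that equals $\partial_1$ on $[-6,6]^2$; for instance, rotate the gradient of a cutoff of $x_2$. Put
\[
\Sigma=[-4,4]\times\{0\},\qquad R=[-1,1]\times[0,1],\qquad M=S\setminus\Sigma.
\]
Then $M$ is diffeomorphic to $\R^2$ and $M\setminus R$ is connected. It suffices to construct $P$ on $M$, since a smooth change of the reference measure multiplies $k$ by a positive function of $y$. Let $B$ be an open disc whose closure misses $[-6,6]^2$.

\subsection*{Step 1. The delays}

We may assume $g(1)=10$. The function $m(s)=s/g(s)$ is nondecreasing and unbounded. Choose triples $(s_n,\ell_n,r_n)$ that achieve at least half of the supremum $\Psi_{g,K}(t_n)$. After passing to a subsequence, we are in one of two cases.
\begin{itemize}
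\item[(A)] $\ell_n/s_n$ is bounded. Then $\Psi_{g,K}(t_n)\le Cg(r_n)^2/r_n$. We discard $\ell_n$ and redefine $s_n=t_n$.
\item[(B)] $\ell_n/s_n\to\infty$. Then $s_n\to\infty$, because $g(s_n)\ge g(\ell_n)/K$. Losing a factor $2$, we may round $\ell_n$ down to a power of $2$.
\end{itemize}
Passing to a further subsequence, we arrange that
\begin{equation}\label{sparse}
g(s_{n+1})\ge2g(2t_n),\qquad m(s_{n+1})\ge2m(2t_n).
\end{equation}
In particular $s_{n+1}\ge8t_n$. In case (B) we also arrange that $\ell_n\ge4C_0s_n$ for all $n$, where $C_0=10|S|+12+4K$.

Extend $m$ linearly to $[0,1]$, with $m(0)=0$. Since $m(s')\le m(s)(1+s'/s)$, the least concave majorant of $m$ lies between $m$ and $2m$. It has the form $\int\min(s,T)\,d\mu(T)$ for a measure $\mu$ of mass $1/10$ on $[1,\infty)$. Rounding $T$ up to a power of $2$, we obtain a family of pairs $(\eps,T)$, with $\eps>0$ and the $T$ distinct powers of $2$, such that
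\[
m(s)\le\sum\eps\min(s,T)\le4m(s),\qquad s\ge1.
\]
For $n=1,2,\dots$ in turn, we modify this family as follows.
\begin{itemize}
\item In case (B), delete the pairs with $s_n<T\le\ell_n$ and add the pair $(1/g(s_n),\,\ell_n-d_n)$, where
\begin{equation}\label{dn}
d_n=g(s_n)\Big(|S|+\sum_{T\le s_n}\eps T\Big).
\end{equation}
\item In both cases, add the pair $(1/g(t_n),\,2t_n)$.
\end{itemize}
Summing geometric series by means of \eqref{sparse}, we have
\[
\sum_n\frac{\min(s,2t_n)}{g(t_n)}\le8m(s),\qquad\sum_n\frac{\min(s,\ell_n)}{g(s_n)}\le K\sum_n\frac{\min(s,\ell_n)}{g(\ell_n)}\le4Km(s).
\]
So $\sum\eps\min(s,T)\le(12+4K)m(s)$ at every stage. It follows that $d_n\le C_0s_n$, and so $s_n<\ell_n/2\le\ell_n-d_n$. The pairs deleted at stage $n$ have total weight at most $4/g(s_n)$. Their contribution to $\sum\eps\min(s,T)$ is therefore at most $8$ times that of the pair that replaces them.

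Enumerate the final family as $(\eps_j,T_j)_{j\geq1}$, with $T_j$ nondecreasing. Each dyadic interval contains at most three of the $T_j$, and
\begin{equation}\label{delays}
\sum_j\eps_j\le\frac12,\qquad\sum_j\eps_j\min(s,T_j)\asymp m(s)\quad(s\ge1).
\end{equation}
In case (B) the sets $J_n=\{j:s_n<T_j\le r_n\}$ are finite and disjoint. The set $J_n$ consists of the index $j_n$ of the pair $(1/g(s_n),\ell_n-d_n)$ and of indices $j$ for which $T_j$ is a multiple of $\ell_n$.

\subsection*{Step 2. The operator}

Put $y_j=2\sum_{i\ge j}\eps_i$ and $I_j=(y_{j+1},y_j)\subset(0,1)$. Let $\gamma_j\in C_0^\infty(I_j)$ be a mollification of the indicator function of the concentric interval of length $\eps_j$, equal to $1$ on the concentric interval of length $\eps_j/2$. Let $\beta$ be smooth and nondecreasing, with $\beta=0$ on $(-\infty,-1]$ and $\beta=1$ on $[1,\infty)$. Define
\[
\chi_j=\beta'(x_1)\gamma_j(x_2),\qquad E_j=1+\gamma_j(x_2)\big(e^{2\pi i\beta(x_1)}-1\big),
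\]
with $\chi_j=0$ and $E_j=1$ outside $R$. These functions are smooth on $S$. The $\chi_j$ have disjoint supports, $\int\chi_j=\eps_j$, $\int\chi_j^2\le C\eps_j$, and $|E_j|\le1$.

Let $\alpha\in C^\infty(S)$ be positive on $M$ and zero on $\Sigma$, and put
\[
a=\alpha^2,\qquad\cA=\dv(a\nabla)+V,\qquad\rho=1+\sum_jT_j\chi_j,\qquad P=-\rho^{-1}\cA.
\]
The supports of the $\chi_j$ accumulate only on $\Sigma$. So $P$ is elliptic with smooth coefficients on $M$, and $P\one=0$. Let $Y$ be the diffusion on $S$ generated by $\cA$. It solves a stochastic differential equation with smooth coefficients; see \cite{IW} for the standard facts about such equations used below.

Let $W_j=[-3,-2]\times I_j'$, where $I_j'$ is the interval of length $\eps_j/4$ concentric with $I_j$. Put $\delta_j=\|\cA E_j-2\pi i\chi_jE_j\|_{L^1(S)}$. We choose $\gamma_j$ and $\alpha$ so that
\begin{gather}
\PP_z\Big(\sup_{\tau\le5}|Y_\tau-z-(\tau,0)|\le\frac{\eps_j}{10T_j}\Big)\ge\frac12\qquad(z\in W_j,\ j\ge1),\label{C1}\\
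r_n\sum_{j\in J_n}\sqrt{g(r_n)\delta_j}\le\frac1n\qquad(n\ge1,\text{ in case (B)}).\label{C2}
\end{gather}
To see that this is possible, note that
\[
\partial_1E_j-2\pi i\chi_jE_j=2\pi i\,\beta'\gamma_j(1-\gamma_j)(e^{2\pi i\beta}-1).
\]
The $L^1$ norm of this function is as small as we please if the mollification is fine enough. Once the $\gamma_j$ are fixed, \eqref{C2} holds, and so does \eqref{C1} by Doob's inequality, provided that the $C^1$ norm of $a$ on each $[-4,4]\times\bar I_j$ is below a positive number depending on $j$. These compact sets form a locally finite family in $M$. So we may take $\alpha=\sum c_i\zeta_i$, where $(\zeta_i)$ is a locally finite partition of unity on $M$ with compact supports, and the $c_i>0$ decrease fast enough.

\subsection*{Step 3. Properties of $Y$}

Since $\cA^*=\dv(a\nabla)-V$, the process $Y$ is stationary under the finite measure $\PP=\int_S\PP_x\,dx$. Its time reversal is the diffusion generated by $\cA^*$.

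First, for $0<\delta\le1$ and $\tau\ge1$,
\begin{equation}\label{hit}
\PP\big(Y\text{ meets }[-4,4]\times[-\delta,\delta]\text{ by time }\tau\big)\le C\delta\tau.
\end{equation}
Indeed, let $\zeta$ be a standard product cutoff, equal to $1$ on this rectangle and supported in $[-4-\delta,4+\delta]\times[-2\delta,2\delta]$. On its support $a\le C\delta^2$ and $|\nabla a|\le C\delta$. Also $\int|\partial_1\zeta|\le C\delta$. Hence $\int\zeta+\tau\int|\cA\zeta|\le C\delta\tau$, and \eqref{hit} follows from Dynkin's formula and stationarity.

In particular, $\PP$-almost surely $Y$ never meets $\Sigma$. Put $A_\tau=\int_0^\tau\rho(Y_{\tau'})\,d\tau'$ and define $X$ by $X_{A_\tau}=Y_\tau$. Then $X$ is the minimal diffusion on $M$ generated by $-P$, and its transition density is $k$. Since $\rho=1$ on $B$, for every Borel set $I\subset[0,\infty)$,
\begin{equation}\label{occ}
\int_I\int_B\int_Bk(x,y,t)\,dx\,dy\,dt=\int_0^\infty\PP(Y_0\in B,\ Y_\tau\in B,\ A_\tau\in I)\,d\tau.
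\end{equation}

Next, we have
\begin{align}
\PP_x(Y_9\in B)&\ge c&&(x\in S),\label{P1}\\
\PP_x\big(Y_9\in B,\ Y[0,9]\cap R=\emptyset\big)&\ge c&&(x\in[\tfrac32,4]\times[0,1]),\label{P2}
\end{align}
and \eqref{P2} holds for the reversed process with $x\in[-4,-\frac32]\times[0,1]$. The events are open in path space, so their probabilities are lower semicontinuous in $x$. By compactness it is enough to see that they are positive. For $x\in M$ this follows from the positivity of the Dirichlet heat kernels of $M$ and of $M\setminus R$. While it stays in $\Sigma$, the process moves with constant velocity $(1,0)$, or $(-1,0)$ for the reversed process. So from $x\in\Sigma$ it enters $M$ before time $9$, and in the situation of \eqref{P2} it does so before meeting $R$. The Markov property then gives positivity.

By \eqref{P1}, $\PP_x(Y_{10}\in dy)\ge c\one_B(y)\,dy$ for all $x\in S$. This is Doeblin's condition, so $e^{\tau\cA}$ converges exponentially fast, in operator norm on $L^\infty$, to the projection onto the constants. The difference of these two operators has norm at most $2$ on $L^1$. By interpolation the convergence is exponential on $L^2$ too. Consequently, for bounded $h$ with $\int_Sh=0$,
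\begin{equation}\label{var}
\EE\Big(\int_0^\tau h(Y_{\tau'})\,d\tau'\Big)^2\le C\tau\|h\|_{L^2}^2.
\end{equation}

Finally, put $N_j(\tau)=\int_0^\tau\chi_j(Y_{\tau'})\,d\tau'$. Apply It\^o's formula to $E_j(Y_\tau)e^{-2\pi iN_j(\tau)}$, multiply by $\one_B(Y_0)$, and use stationarity. This gives
\[
\EE\Big[1-\re\big(E_j(Y_\tau)e^{-2\pi iN_j(\tau)}\big);\ Y_0\in B\Big]\le\tau\delta_j.
\]
The integrand is nonnegative, $E_j=1$ on $B$, and $1-\cos2\pi x\ge8\dist(x,\Z)^2$. Therefore
\begin{equation}\label{integer}
\EE\big[\dist(N_j(\tau),\Z)^2;\ Y_0\in B,\ Y_\tau\in B\big]\le\tau\delta_j.
\end{equation}

\subsection*{Step 4. One passage through a channel}

Let $f_i$ and $u_i$ be the sequences of Section \ref{secpre} for the operator $P$ and the disc $B$. We claim that
\begin{equation}\label{loop}
\sum_{|i-T_j|\le C}f_i\ge c\,\eps_j\qquad(j\ge1).
\end{equation}
Consider the following event. The path $Y$ starts in $B$, avoids $R$ during $[0,9]$, and has $Y_9\in W_j$. During $[9,14]$ it follows a straight line as in \eqref{C1}. It avoids $R$ during $[14,23]$, and $Y_{23}\in B$. By time reversal, \eqref{C1} and \eqref{P2}, this event has $\PP$-measure at least $c|W_j|=c\eps_j/4$.

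On this event $\gamma_j=1$ along the middle part of the path. Since $\beta'$ is Lipschitz and has integral $1$, we get $|A_{23}-T_j|\le C$. Up to time $A_{23}$, the process $X$ can be in $B$ only during the first and the last $9$ units of time. Put $i=\lfloor A_{23}\rfloor+3$. By the strong Markov property and the positivity of $k$ on $\bar B\times\bar B\times[1,2]$, we have $X_{i-1}\in B$ with conditional probability at least $c$. Moreover, $X$ is in $B$ at no more than $22$ integer times before $i-1$. On the other hand, \eqref{Q} gives for every $i\geq2$
\[
f_i\ge\eta\,\EE\big[2^{-\#\{0\le i'<i-1\,:\,X_{i'}\in B\}};\ X_0\in B,\ X_{i-1}\in B\big].
\]
Summing over $|i-T_j|\le C$ proves \eqref{loop}.

\subsection*{Step 5. Where the returns occur}

Let $\kappa\in(0,1)$, let $r$ be large, and let $9\le\tau\le\kappa g(r)$. By \eqref{P1}, the event $\mathcal B=\{Y_0\in B,\,Y_\tau\in B\}$ has measure at least a constant $c_0>0$. We remove the following events from it; the constants in their estimates do not depend on $\kappa$.
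\begin{itemize}
\item[(a)] By time $\tau$, $Y$ meets the support of some $\chi_j$ with $T_j>r$. By \eqref{delays}, $\sum_{T_j>r}\eps_j\le C/g(r)$. So by \eqref{hit} this event has measure at most $C\kappa$.
\item[(b)] $\tau+\sum_{T_j\le r}T_jN_j(\tau)>r/4$. The left side has integral at most $C\tau m(r)\le C\kappa r$. So this event has measure at most $C\kappa$.
\end{itemize}
Outside (a) and (b) we have $A_\tau\le r/4$. For small $\kappa$, \eqref{occ} and \eqref{comp} therefore give
\begin{equation}\label{mass}
\sum_{0\le i\le r/4+3}u_i\ge c\,g(r).
\end{equation}
Since $u_0=1$, this holds for all $r\ge1$.

In case (B) we need more. Let $n$ be large, write $(s,\ell,r)=(s_n,\ell_n,r_n)$, and put
\[
h=1+\sum_{T_j\le s}T_j\chi_j-d_n\chi_{j_n},\qquad\sigma=s\sqrt{g(r)/g(s)}\ge1.
\]
By \eqref{dn}, $\int_Sh=0$. By \eqref{delays} and $d_n\le C_0s$, we have $\|h\|_{L^2}^2\le Cs^2/g(s)$. We remove two more events from $\mathcal B$.
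\begin{itemize}
\item[(c)] $|\int_0^\tau h(Y_{\tau'})\,d\tau'|>\sigma$. By \eqref{var}, this has measure at most $C\kappa$.
\item[(d)] $r\sum_{j\in J_n}\dist(N_j(\tau),\Z)>1$. By \eqref{integer}, the Cauchy--Schwarz inequality and \eqref{C2}, its intersection with $\mathcal B$ has measure at most $C/n$.
\end{itemize}
For a fixed small $\kappa$ and all large $n$, what remains of $\mathcal B$ has measure at least $c_0/2$. On that set,
\[
A_\tau=\int_0^\tau h(Y_{\tau'})\,d\tau'+\ell N_{j_n}(\tau)+\sum_{j\in J_n\setminus\{j_n\}}T_jN_j(\tau).
\]
The coefficients of the $N_j$ here are multiples of $\ell$ and are at most $r$. Hence $\dist(A_\tau,\ell\Z)\le\sigma+1$, and also $A_\tau\le r/4$. By \eqref{occ} and \eqref{comp},
\begin{equation}\label{lattice}
\sum_{i\in\mathcal S}u_i\ge c\,g(r),\qquad\mathcal S=\{0\le i\le r/4+3:\ \dist(i,\ell\Z)\le5\sigma\}.
\end{equation}

\subsection*{Step 6. Conclusion}

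By \eqref{mass}, $\sum u_i=\infty$. So $P$ is critical and $\lambda_0=0$. Moreover, \eqref{mass} and \eqref{laplace} give $U\ge cg$. The windows in \eqref{loop} have bounded overlap, so by \eqref{delays}
\[
\frac s{U(s)}=\sum_if_i\min(s,i)\ge c\sum_j\eps_j\min(s,T_j)\ge c\,m(s).
\]
Thus $U\asymp g$, and by Lemma \ref{red} the operator $P$ has profile $g$.

Let $v=u*u$. We claim that for large $n$ there is $i\le r_n/2+6$ with
\begin{equation}\label{peak}
v_i\ge c\,\Psi_{g,K}(t_n).
\end{equation}
In case (A), \eqref{mass} shows that $v$ has mass at least $cg(r_n)^2$ on $[0,r_n/2+6]$, and \eqref{peak} follows. In case (B), \eqref{lattice} shows that $v$ has mass at least $cg(r)^2$ on $\mathcal S+\mathcal S$. This set lies in $[0,r/2+6]$ and within distance $10\sigma$ of $\ell\Z$. Since $\ell\le r$, it has at most $Cr\sigma/\ell$ elements. So for one of them
\[
v_i\ge\frac{c\,g(r)^2\ell}{r\sigma}=c\,\frac\ell{s\,r}\,g(s)^{1/2}g(r)^{3/2},
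\]
which is \eqref{peak}.

Apply \eqref{loop} to the pair $(1/g(t_n),2t_n)$. We obtain an integer $i_*$ with $|i_*-2t_n|\le C$ and $f_{i_*}\ge c/g(t_n)$. For large $n$ we have $i<i_*$ and $t_n\le i_*+i\le3t_n$. Now $u_{i_*+i}$ is the sum of the products $f_{i_1}\cdots f_{i_p}$ over all ordered decompositions $i_*+i=i_1+\dots+i_p$. Those that contain the part $i_*$ contain it exactly once, and they contribute $f_{i_*}v_i$. Hence, by \eqref{comp},
\[
k(x,y,i_*+i)\ge c\,u_{i_*+i}\ge c\,f_{i_*}v_i\ge c\,\Phi_{g,K}(t_n),
\]
with $c$ depending on $x$ and $y$. This proves Theorem \ref{main}(ii).\qed

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Sufficiency is Theorem \ref{main}(i). If $\phi(t_n)/\Phi_{g,K}(t_n)\to0$ for some $K$ and some $t_n\to\infty$, then the operator of Theorem \ref{main}(ii) violates the bound, since $\phi$ is nonincreasing.

(ii) For the triples in the definition of $\Psi_{g,K}(t)$ we have $\ell g(r)/r\le g(\ell)\le Kg(s)$ and $g(r)\le g(t)$. This gives the inequality. For any $s_0$, the supremum is at most the larger of $g(1)\sqrt{g(s_0)/g(t)}$ and $g(s_0)/s_0$. Let $t\to\infty$ and then $s_0\to\infty$.

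(iii) Taking $s=\ell=r$ gives the lower bound in \eqref{simple}, for every $g$. If $g$ is reverse doubling, then $\ell\le Cs$, so each term of the supremum is at most $Cg(r)^2/r$. If $g(s)^{3/2}/s$ is almost decreasing, then $\ell g(r)^{3/2}/r\le Cg(\ell)^{3/2}$, so each term is at most $Cg(s)^2/s$. By Potter's bounds, a regularly varying profile satisfies the first condition if its index is positive, and the second if its index is less than $2/3$.

(iv) If $g(t)/\sqrt t$ is almost increasing, then $g$ is reverse doubling, and \eqref{simple} gives $\Phi_{g,K}(t)\asymp g(t)/t$. Apply Theorems \ref{main}(i) and \ref{lower}. Otherwise, the lower bound in \eqref{simple} shows that $\Phi_{g,K}(t)\ne O(g(t)/t)$, and we apply (i).
\end{proof}

\section{Remarks and open problems}\label{secopen}

The simpler expression \eqref{simple} is not a valid bound in general.

\begin{example}
Let $g(1)=1$, and divide $[1,\infty)$ into consecutive blocks $[s_n,n^2s_n]$, $n\ge2$. Let $g$ be constant on $[s_n,ns_n]$ and proportional to $s$ on $[ns_n,n^2s_n]$, and continuous throughout. Then $g(s)^2/s\le1$, with equality at each $s_n$. So the right side of \eqref{simple} equals $1/g(t)$. But the triple $(s_n,ns_n,n^2s_n)$ shows that $\Psi_{g,1}(n^2s_n)\ge\sqrt n$. By Corollary \ref{cor}(i), some operator with this profile has $\limsup_{t\to\infty}g(t)k(x,y,t)=\infty$.
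\end{example}

\begin{remark}
Products with a compact manifold give examples as in Theorem \ref{main}(ii) in every dimension $d\ge2$. In dimension one every operator is symmetric with respect to a suitable measure, so the bound $Cg(t)/t$ always holds.
\end{remark}

Our examples degenerate at infinity, and this is what makes their delays almost deterministic. We have not determined whether uniform ellipticity improves the rate.

\begin{question}
Given a profile $g$, what is the optimal rate among uniformly elliptic operators on $\R^d$ with bounded coefficients and profile $g$?
\end{question}

\end{document}
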